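\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\oE}{\overline{E}}
\newcommand{\oL}{\overline{L}}
\newcommand{\oM}{\overline{M}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
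\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}

\title{Generic abelian crossed products under\\ extensions of degree divisible by $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the exact power of $p$ that must divide the degree of an extension over which a power series generic abelian crossed product $p$-algebra becomes cyclic. This gives division $p$-algebras of degree $p^n$ which stay noncyclic over every extension of degree not divisible by $p^{n-1}$, an optimal bound. Their exponent can be any of $p^2,\ldots,p^n$, and also $p$ when $p>n$. For $n\geq2$ and $p^n\neq4$ we also exhibit a generic abelian crossed product of degree $p^n$ which remains a division algebra after any prime to $p$ extension followed by the adjunction of $p$-th roots of any $n$ elements.
\end{abstract}

\setcounter{section}{-1}
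\section{Introduction}

All fields in this paper have characteristic $p>0$, and a central simple algebra of $p$-power degree is called a \emph{$p$-algebra}. Albert showed that the Brauer class of a $p$-algebra always contains a cyclic algebra \cite{Albert}. The division algebra in the class need not be cyclic. Amitsur and Saltman \cite{AS} found examples in every degree $p^n$, $n\geq2$, among the generic abelian crossed products $\cA_\Delta$. McKinnie (\cite{M1}, Theorem 3.9 and Corollary 3.10) proved that if the matrix defining $\Delta$ is not strongly degenerate, then no prime to $p$ extension of $\cA_\Delta$ has a non-central element with central $p$-th power, so none is cyclic. Her proof goes through the power series version $\A_\Delta$ of $\cA_\Delta$. Further restrictions on subfields and decompositions of these algebras were found in \cite{M2}, \cite{Mo2} and \cite{MW}. Recently Baek constructed $p$-algebras of exponent $p$ which stay noncrossed products after every prime to $p$ extension (\cite{Baek}, Corollary 1.4).

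The results just quoted allow only extensions of degree prime to $p$. We strengthen each of McKinnie's two conclusions. Let $\nu$ denote the $p$-adic valuation on $\Z$.

For noncyclicity, we attach to $\Delta$ an integer $\delta(\Delta)$. Theorem \ref{main1} says that $\delta(\Delta)$ is the least value of $\nu$ on the degrees of the extensions over which the division algebra underlying $\A_\Delta$ becomes cyclic. In Corollary \ref{maincor} we obtain $\delta(\Delta)=n-1$ in degree $p^n$, for every exponent greater than $p$, and for exponent $p$ when $p>n$. No division $p$-algebra of degree $p^n$ does better. For exponent $p$ and $p\leq n$ we come within $\lfloor\log_pn\rfloor$ of this value. Theorem \ref{main2} treats $\cA_\Delta$ itself: if $M_s(\cA_\Delta)$ becomes cyclic over an extension of degree $d$, then $\nu(s)+2\nu(d)\geq\delta(\Delta)$. This inequality is also sharp. The case $s=1$, $p\nmid d$ gives McKinnie's noncyclicity result.

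McKinnie's other conclusion is equivalent to saying that a prime to $p$ extension of $\cA_\Delta$ remains a division algebra when any one $p$-th root is adjoined. Theorem \ref{main3} shows that for a suitable $\Delta$ of degree $p^n\neq4$ one may adjoin any $n$ $p$-th roots. Some $p^{n-1}$ roots always lower the index, so this is optimal in degrees $8$ and $9$. We do not know the optimal number in higher degrees.

In section \ref{sec1} we define $\delta(\Delta)$ and use valuations to turn questions about $\A_\Delta$ into questions about $\Delta$. In section \ref{sec2} we answer those questions for two universal crossed products. The tool is a divisibility property of equivariant intersection numbers under purely inseparable maps, modelled on Bott's vanishing theorem for foliations \cite{Bott}. The main results are deduced in section \ref{sec3}.

\section{The decomposition index}\label{sec1}
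\subsection{Definition and first properties}

Let $G=\langle\sigma_1\rangle\times\ldots\times\langle\sigma_r\rangle$ be an abelian group of order $p^n$, let $K/F$ be a $G$-Galois extension, and let $\Delta=(K/F,w_\sigma,u,b)$ be an abelian crossed product, in the notation of \cite{M1}. Put $F'=F(x_1,\ldots,x_r)$ and $F''=F((x_1))\ldots((x_r))$. Replacing each $b_i$ by $b_ix_i$ gives the division algebras $\cA_\Delta$ over $F'$ and $\A_\Delta=\cA_\Delta\otimes F''$, both of degree $p^n$.

We write Brauer groups additively, use the same letter for an algebra and its class, and denote scalar extension by a subscript. Let $\chi_1,\ldots,\chi_r$ be the basis of the character group of $G$ dual to the $\sigma_i$, and let $(\chi,c)$ be the class of the cyclic algebra given by a character $\chi$ and a scalar $c$. The data $(u,bx)$ is the product of $(u,b)$ and $(1,x)$, so
\begin{equation}\label{class}
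\cA_\Delta=\Delta+(\chi_1,x_1)+\ldots+(\chi_r,x_r)\quad\text{in }\Br(F').
\end{equation}
Two classical facts will be used freely. First, a $p$-algebra similar to a cyclic algebra of degree $d$ is split by a purely inseparable extension of degree dividing $d$. Second, a tensor product of cyclic $p$-algebras is cyclic (\cite{Albert}, Chapter VII, Lemma 13).

For a field $\ell\supseteq F$ let $\Dec(\ell)$ be the group of classes $\sum(\chi_i,c_i)$ with $c_i\in\ell^*$. This is Tignol's group $\Dec(K\ell/\ell)$ from \cite{Tignol}.

\begin{definition}
The {\bf decomposition index} $\delta(\Delta)$ is the minimum of $\nu[\ell:F]$ over the finite extensions $\ell/F$ with $\Delta_\ell\in\Dec(\ell)$.
\end{definition}

\begin{lemma}\label{delta}
Let $\epsilon$ be the exponent of $G$. Then
\[\nu(\ind(\epsilon\Delta))\leq\delta(\Delta)\leq n-\nu(\epsilon).\]
Moreover, $\delta(\Delta)=0$ if and only if $\Delta\in\Dec(F)$.
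\end{lemma}
\begin{proof}
If $\Delta_\ell\in\Dec(\ell)$ then $\ell$ splits $\epsilon\Delta$, which gives the first inequality. For the second, take for $\ell$ the fixed field of an element of order $\epsilon$. Finally, suppose $\Delta_\ell=\sum(\chi_i,c_i)$ with $[\ell:F]$ prime to $p$. Corestriction gives $[\ell:F]\Delta=\sum(\chi_i,\mathrm{N}_{\ell/F}(c_i))$, so $\Delta\in\Dec(F)$.
\end{proof}

If $\Delta\in\Dec(F)$ then $\Delta$ can be presented with all $u_{ij}=1$. So by \cite{M1}, Corollary 1.10, a matrix which is not strongly degenerate gives $\delta(\Delta)\geq1$.

\subsection{Finite extensions of the power series field}

The standard valuation $v$ on $F''$ is Henselian and defectless, with residue field $F$. A finite extension $M/F''$ has a residue field $\oM$ and a value group $\Gamma_M\cong\Z^r$, and $[M:F'']=[\oM:F]\,|\Gamma_M:\Gamma_{F''}|$. Call $y_1,\ldots,y_r\in M^*$ \emph{parameters} of $M$ if their values form a basis of $\Gamma_M$. Given parameters, write
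\[x_i=c_i\prod_jy_j^{a_{ij}}\quad\text{with }v(c_i)=0,\qquad\text{and set}\quad\psi_j=\sum_ia_{ij}\chi_i.\]
Let $H_M\subseteq G$ be the common kernel of the $\psi_j$.

\begin{lemma}\label{index}
(i) The group $H_M$ does not depend on the parameters. If $M\subseteq L$, then $H_M\subseteq H_L$ and $|H_L:H_M|$ divides $|\Gamma_L:\Gamma_M|$. In particular $|H_M|$ divides $|\Gamma_M:\Gamma_{F''}|$.

(ii) With $C=K^{H_M}\oM$ we have
\[\ind(\A_\Delta\otimes M)=[C:\oM]\cdot\ind\Big(\Delta+\sum_i(\chi_i,\overline{c}_i)\Big)_C.\]
\end{lemma}
\begin{proof}
The $\psi_j$ generate the image of $\Hom(\Gamma_M,\Z)$ under $\phi\mapsto\sum\phi(v(x_i))\chi_i$. The subgroup $\Hom(\Gamma_L,\Z)$ of $\Hom(\Gamma_M,\Z)$ has index $|\Gamma_L:\Gamma_M|$. Since $H_{F''}=1$, this proves (i).

By \eqref{class}, $\A_\Delta\otimes M=I+N$, where $I=\Delta+\sum(\chi_i,c_i)$ is inertial and $N=\sum(\psi_j,y_j)$. After a monomial change of the $y_j$, the nonzero restrictions of the $\psi_j$ to $\oM$ are independent. Hence $N$ is the class of a nicely semiramified division algebra with residue field $C$ (\cite{JW}, Example 4.3). For such $I$ and $N$, \cite{JW}, Theorem 5.15, gives $\ind(I+N)=[C:\oM]\ind(\overline{I}_C)$.
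\end{proof}

\begin{lemma}\label{split}
Let $E/F''$ be finite and let $L/E$ be a finite purely inseparable extension which splits $\A_\Delta$. Then $K^{H_L}\subseteq\oE$ and $\nu[\oL:F]\geq\delta(\Delta)$.
\end{lemma}
\begin{proof}
For $M=L$ both factors in Lemma \ref{index}(ii) equal $1$. Thus $K^{H_L}\subseteq\oL$ and $\Delta_{\oL}\in\Dec(\oL)$. As $\oL/\oE$ is purely inseparable and $K/F$ is separable, $K^{H_L}\subseteq\oE$.
\end{proof}

We say that a finite extension $L/E$ has \emph{height one} if $L^p\subseteq E$. The case $L=E$ is allowed.

\begin{lemma}\label{reduce}
Suppose $G$ is elementary abelian. Let $E/F''$ have degree prime to $p$, let $L/E$ have height one and degree $p^m$, and suppose $\A_\Delta\otimes L$ is not a division algebra. Then there are a subgroup $H\subseteq G$ of order $p^j>1$ and a height one extension $\ell/\oE$ such that $K^H\ell$ splits $p^{j-1}\Delta$, and
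\[[\ell:\oE]\leq p^m\ \text{ if }j=1,\qquad[\ell:\oE]\leq p^{m-j}\ \text{ if }j\geq2.\]
\end{lemma}
\begin{proof}
Since $p\Gamma_L\subseteq\Gamma_E$, we can choose parameters $y_1,\ldots,y_n$ of $L$ such that, for some $k$, the elements $y_1^p,\ldots,y_k^p,y_{k+1},\ldots,y_n$ are parameters of $E$. The corresponding units $c_i$ lie in $E$. Put $H=H_L$, $|H|=p^j$, and $\beta=\Delta+\sum(\chi_i,\overline{c}_i)$. By Lemma \ref{index}(i), $[\oL:\oE]\leq p^{m-j}$.

The degree $[\oE:F]$ is prime to $p$ and $\oL/\oE$ has height one, so $[K^H\oL:\oL]=p^{n-j}$. By Lemma \ref{index}(ii), the index of $\beta$ over $K^H\oL$ is less than $p^j$. Hence $j\geq1$ and $K^H\oL$ splits $p^{j-1}\beta$. If $j\geq2$ then $p^{j-1}\beta=p^{j-1}\Delta$, and we take $\ell=\oL$. If $j=1$, then over $K^H$ the $\chi_i$ are multiples of one character $\chi$. So over $K^H\oE$ we have $\beta=\Delta+(\chi,c)$ with $c\in\oE^*$, and we take $\ell=\oL(c^{1/p})$.
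\end{proof}

\section{Height one extensions of universal crossed products}\label{sec2}
\subsection{The crossed products $\Delta(G)$ and $\Delta_p(G)$}

In this section $G$ is elementary abelian of order $p^n$, with basis $\sigma_1,\ldots,\sigma_n$, and $K_0/F_0$ is any $G$-Galois extension. Let $\Lambda$ be the lattice with basis $\{\tau_g\}_{g\in G}$ and action $h\tau_g=\tau_{hg}$. The \emph{weight} of $\lambda\in\Lambda$ is the sum of its coordinates. Let $R$ be one of the polynomial rings
\[\text{(a)}\quad K_0[Y_{i,g}],\qquad\qquad\text{(b)}\quad K_0[Y_{i,g},S_g]\qquad\qquad(1\leq i\leq n,\ g\in G),\]
graded by $\deg Y_{i,g}=\tau_{g\sigma_i}-\tau_g$ and $\deg S_g=p\tau_g$. The group $G$ acts on $R$ through its action on $K_0$ and by translating the index $g$. Let $\Lambda_0\subset\Lambda$ be generated by the degrees of the variables. It consists of the elements of weight $0$ in case (a), and of weight divisible by $p$ in case (b).

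Let $Q=\bigoplus_{\lambda\in\Lambda_0}Q_\lambda$ be obtained from $R$ by inverting all nonzero homogeneous elements. Put $K=Q_0$ and $F=K^G$. Choose nonzero $q_g\in Q_{\tau_g-\tau_1}$. Then
\[c(g,h)=q_g\,g(q_h)\,q_{gh}^{-1}\in K^*\]
is a $2$-cocycle. We denote the crossed product $(K/F,G,c)$ by $\Delta(G)$ in case (a) and by $\Delta_p(G)$ in case (b). In case (b), $c^p$ is the coboundary of $g\mapsto q_g^pS_1/S_g\in K^*$, so $p\Delta_p(G)=0$. These are forms of well known generic constructions, see \cite{LN} and \cite{BM}.

\subsection{Intersection numbers}\label{setup}

Let $\Delta$ be either of the two algebras. Fix a subgroup $H\subseteq G$, an integer $a$, a finite extension $M/F$ and a height one extension $L/M$, and suppose that $K^H\otimes_FL$ splits $a\Delta$. Put $Q_M=Q\otimes_FM$ and $Q_L=Q\otimes_FL$. The restriction of $c^a$ to $H$ is the coboundary of a cochain $k_h\in(K\otimes_FL)^*$. So the elements $z_h=q_h^a/k_h$ are units of $Q_L$ of degree $a(\tau_h-\tau_1)$, and
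\begin{equation}\label{cocycle}
z_{hh'}=z_h\,h(z_{h'})\qquad(h,h'\in H).
\end{equation}

For a coset $B=gH$ let $\mathbb{P}^B$ be the projective space over $K_0$ with coordinates $X_{gh}$, $h\in H$. The formula $X_{gh}=g(z_h)$ defines a $Q_L$-point of $\mathbb{P}^B$, and by \eqref{cocycle} this point does not depend on the choice of $g\in B$. Let $R_M\subseteq R_L$ be the integral closures of $R$ in the reduced rings $Q_M\subseteq Q_L$. They are graded, $G$-stable and finite over $R$. Define $Z_L$ to be the closure of $\Spec Q_L$ in $\Spec R_L\times\prod_B\mathbb{P}^B$. The $z_h^p$ lie in $Q_M$, and they define $Z_M\subseteq\Spec R_M\times\prod_B\mathbb{P}^B$ in the same way. Both schemes are projective over $R$, and over $\Spec Q$ they restrict to $\Spec Q_L$ and $\Spec Q_M$.

Let $\cN_B$ on $Z_L$ and $\cM_B$ on $Z_M$ be the pullbacks of $\cO(1)$ from $\mathbb{P}^B$. Raising the $X_g$ to the $p$-th power gives a finite map
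\begin{equation}\label{frob}
\pi:Z_L\to Z_M\qquad\text{with}\qquad\pi^*\cM_B=\cN_B^{\otimes p}.
\end{equation}
Give $X_g$ the degree $a\tau_g$ on $Z_L$ and $pa\tau_g$ on $Z_M$. Then the schemes, the line bundles and \eqref{frob} are equivariant for the split torus with character group $\Lambda$. We call sheaves which are equivariant for this torus \emph{graded}. The group $G$ acts semilinearly on everything, and $g$ carries $\cM_B$ to $\cM_{gB}$.

Write $t^\lambda$ for the monomials of the group ring $\Z[\Lambda]$, and also for the shift that raises degrees by $\lambda$. Let $\fa$ be the augmentation ideal. We identify $\fa^j/\fa^{j+1}$ with $\Sym^j\Lambda$ by means of $t^\lambda-1\mapsto\lambda$. For a finitely generated graded $R$-module $W$, and a graded coherent sheaf $\mathcal{F}$ on $Z=Z_M$ or $Z_L$, set
\[\cK(W)=\sum_{k,\lambda}(-1)^k\dim\Tor_k^R(W,K_0)_\lambda\,t^\lambda,\qquad\cK(\mathcal{F})=\sum_k(-1)^k\cK(H^k(Z,\mathcal{F})).\]
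Then $\cK$ is a $\Z[\Lambda]$-linear map on the Grothendieck group of graded coherent sheaves, and it commutes with $G$. The value of $\cK(W)$ at $t=1$ is the rank of $W$. So for a line bundle on $Z_M$ the value of $\cK$ at $t=1$ is $[M:F]$.

The next lemma is the usual formalism of multidegrees (compare \cite{MS}, Chapter 8). Our grading is not positive, so we include the proof. All line bundles in it are graded and generated by homogeneous global sections.

\begin{lemma}\label{bracket}
(i) For line bundles $\cL_1,\ldots,\cL_j$ on $Z$, the element $\cK(\prod(\cL_i-1))$ lies in $\fa^j$. Its class $\langle\cL_1,\ldots,\cL_j\rangle\in\Sym^j\Lambda$ is additive in each argument with respect to tensor products, and
\[\langle t^\lambda\cO,\cL_2,\ldots,\cL_j\rangle=\lambda\,\langle\cL_2,\ldots,\cL_j\rangle.\]
(ii) For line bundles on $Z_M$, $\langle\pi^*\cL_1,\ldots,\pi^*\cL_j\rangle=[L:M]\,\langle\cL_1,\ldots,\cL_j\rangle$.

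(iii) If each $\cL_i$ is generated by sections with degrees in $\Lambda_0$, then $\langle\cL_1,\ldots,\cL_j\rangle$ lies in $\Sym^j\Lambda_0$.
\end{lemma}
\begin{proof}
We first show that $\cK(W)\in\fa^i$ if the support of $W$ has codimension at least $i$. We use induction on the number of variables, the case of no variables being trivial. By a graded prime filtration we may assume $W=R/\mathfrak{p}$. Let $Y$ be a variable, and let $\cK'$ be the analogue of $\cK$ for $R'=R/YR$. If $Y\in\mathfrak{p}$, the Koszul complex gives $\cK(W)=(1-t^{\deg Y})\cK'(W)$, and $W$ has codimension at least $i-1$ over $R'$. If $Y\notin\mathfrak{p}$, it gives $\cK(W)=\cK'(W/YW)$, and $W/YW$ has codimension at least $i$ over $R'$. The claim follows.

Let $\cG^i$ be generated by the classes of the graded sheaves on $Z$ whose support has dimension at most $\dim R-i$. By the claim, $\cK(\cG^i)\subseteq\fa^i$. Prime filtrations show that $\cG^i$ is generated by sheaves $\mathcal{F}$ which are torsion free on an invariant subvariety. A section of $\cL$ of degree $\lambda$ which is nonzero on that subvariety gives an injection $t^\lambda\mathcal{F}\to\mathcal{F}\otimes\cL$, whose cokernel has support of smaller dimension. Hence
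\[(\cL-1)\cG^i\subseteq\fa\cG^i+\cG^{i+1},\qquad\text{and so}\qquad\cK\big((\cL_1-1)\cdots(\cL_j-1)\,\cG^i\big)\subseteq\fa^{i+j}.\]
This gives (i), since $\cL\cL'-1=(\cL-1)+(\cL'-1)+(\cL-1)(\cL'-1)$ and $\cK$ is $\Z[\Lambda]$-linear.

For (ii), multiply a basis of $L/M$ by a nonzero homogeneous element of $R$, of degree $\lambda$ say, so that it lies in $R_L$. This gives a map $t^\lambda\cO^{\oplus[L:M]}\to\pi_*\cO$ which is an isomorphism over $\Spec Q$. Thus $\pi_*\cO-[L:M]\cO\in\fa\cG^0+\cG^1$, and the projection formula gives (ii).

Under the hypothesis of (iii), all the objects in the proof of (i) can be taken to be graded by $\Lambda_0$. So that proof applies with $\Lambda_0$ in place of $\Lambda$.
\end{proof}

\subsection{Two lower bounds}

\begin{theorem}\label{roots}
Let $\Delta=\Delta(G)$ and let $H\subseteq G$ have order $p^j>1$. Let $M/F$ have degree prime to $p$, and let $L/M$ have height one and degree $p^m$. If $K^HL$ splits $p^{j-1}\Delta$, then $m\geq p^{n-j}$.
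\end{theorem}
\begin{proof}
Here $K^H\otimes_FL$ is a field, and we apply section \ref{setup} with $a=p^{j-1}$. Put $q=p^{n-j}$ and $f=\cK(\prod_{B\in G/H}(\cM_B-1))\in\fa^q$. By \eqref{frob} and Lemma \ref{bracket},
\[p^m\,\langle(\cM_B)_{B\in G/H}\rangle=p^q\,\langle(\cN_B)_{B\in G/H}\rangle\]
in the free abelian group $\Sym^q\Lambda$. Suppose $m<q$. Then $f\in p\fa^q+\fa^{q+1}$. Write $G=H\times H'$ and define a ring homomorphism
\[\rho:\Z[\Lambda]\to\Fp[T_h^{\pm1}:h\in H],\qquad\rho(t^{\tau_{hh'}})=T_h\quad(h\in H,\ h'\in H').\]
Then $\rho(f)$ vanishes to order greater than $q$ at the point $\mathbf{1}=(1,\ldots,1)$. We will show that the order is exactly $q$.

Expand $f=\sum_{J\subseteq G/H}(-1)^{q-|J|}f_J$, where $f_J=\cK(\bigotimes_{B\in J}\cM_B)$. We have $gf_J=f_{gJ}$, and $\rho$ is constant on $H'$-orbits. So an $H'$-orbit of subsets $J$ contributes $0$ to $\rho(f)$ unless it has length one. As $H'$ is transitive on $G/H$,
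\[\rho(f)=\rho(f_{G/H})-\rho(f_\emptyset).\]
Both $f_\emptyset$ and $f_{G/H}$ are $G$-invariant. The ring $R_M$ lives in weight $0$, and $\cM_B$ in weight $pa=|H|$. So all monomials of $f_\emptyset$ have weight $0$, and all monomials of $f_{G/H}$ have weight $q|H|$. Again only the monomials fixed by $H'$ contribute to the images under $\rho$, and $\rho$ sends such a monomial to the $q$-th power of a monomial. Therefore
\[\rho(f_\emptyset)=\phi_0^q,\qquad\rho(f_{G/H})=\phi_1^q,\]
where $\phi_0$ and $\phi_1$ are $H$-invariant Laurent polynomials, homogeneous of degrees $0$ and $|H|$. Also $\phi_0(\mathbf{1})=\phi_1(\mathbf{1})=[M:F]$, which is nonzero in $\Fp$.

Consider the sum, over $\Z$, of an $H$-orbit of $k$ monomials of degree $w$ in the $T_h$. Its $|H|$ partial derivatives at $\mathbf{1}$ are equal and add up to $kw$. So each is $0$ if $w=0$, and each is $k$, the value of the sum at $\mathbf{1}$, if $w=|H|$. It follows that
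\[\frac{\partial(\phi_1-\phi_0)}{\partial T_h}(\mathbf{1})=\phi_1(\mathbf{1})\neq0.\]
Hence $\rho(f)=(\phi_1-\phi_0)^q$ vanishes to order exactly $q$, a contradiction.
\end{proof}

Taking $H=G$ and $L=F$ shows that $\Delta(G)$ has exponent $p^n$. For algebras of exponent $p$ the lower bound in Lemma \ref{delta} is zero, and the following theorem takes its place.

\begin{theorem}\label{expp}
$\delta(\Delta_p(G))\geq n-1-\lfloor\log_pn\rfloor$.
\end{theorem}
\begin{proof}
Suppose $\Delta_p(G)=\sum(\chi_i,c_i)$ over a finite extension $M/F$. Then it is split by $L=M(c_1^{1/p},\ldots,c_n^{1/p})$, and $[L:M]$ divides $p^n$. Apply section \ref{setup} with $H=G$ and $a=1$. There is only one coset, so we have single line bundles $\cM$ and $\cN$. Put $\xi=p\tau_1\in\Lambda_0$. The bundles $\cM$ and $t^{-\tau_1}\cN$ satisfy the hypothesis of Lemma \ref{bracket}(iii), and $\pi^*(t^{-\xi}\cM)=(t^{-\tau_1}\cN)^{\otimes p}$.

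Let $P_i\in\Sym^i\Lambda_0$ be the bracket of $i$ copies of $\cM$. It is $G$-invariant, and $P_0=[M:F]$. Let $U_j$ be the bracket of $j$ copies of $t^{-\xi}\cM$. By Lemma \ref{bracket}, $[L:M]U_j\in p^j\Sym^j\Lambda_0$, so
\begin{equation}\label{divisible}
U_j=\sum_{i=0}^j\binom{j}{i}(-\xi)^{j-i}P_i\ \in\ p^{\max(0,\,j-n)}\Sym^j\Lambda_0.
\end{equation}

Regard these elements as polynomials in the $\tau_g$, and let $o$ be the point where every $\tau_g$ equals $1/p$. Fix $g\neq1$ and put $\partial=\partial/\partial\tau_g$. Elements of $\Lambda_0$ have weight divisible by $p$, so they take integer values at $o$. Hence $P(o)$ and $\partial P(o)$ are integers for every $P\in\Sym^j\Lambda_0$. By invariance, the $p^n$ partial derivatives of $P_i$ at $o$ are equal. Euler's identity therefore reads
\[p^{n-1}\,\partial P_i(o)=i\,P_i(o).\]
Put $\beta_j=U_j(o)$. Since $\xi(o)=1$ and $\partial\xi=0$, for $j\geq1$ we get
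\[p^{n-1}\,\partial U_j(o)=\sum_{i=0}^j(-1)^{j-i}\,i\binom{j}{i}P_i(o)=j\,(\beta_j+\beta_{j-1}).\]
Together with \eqref{divisible} this gives
\[\nu(\beta_j+\beta_{j-1})\geq n-1-\nu(j)+\max(0,j-n)\geq n-1-\lfloor\log_pn\rfloor.\]
So $\beta_0\equiv\pm\beta_j$ modulo $p^{n-1-\lfloor\log_pn\rfloor}$ for every $j$. By \eqref{divisible}, $\nu(\beta_j)\geq j-n$. Taking $j$ large, we see that $\beta_0=[M:F]$ is divisible by $p^{n-1-\lfloor\log_pn\rfloor}$.
\end{proof}

\begin{remark}
Karpenko proved that generic algebras of exponent $p$ and degree $p^n\neq4$ stay indecomposable after prime to $p$ extensions, using torsion in $CH^2$ (\cite{Karpenko}, Corollary 5.4). McKinnie adapted his method to abelian crossed products in \cite{M2}. In our notation those results give examples of exponent $p$ with $\delta\geq1$.
\end{remark}

\section{The generic abelian crossed product}\label{sec3}
\subsection{Extensions of degree divisible by $p$}

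We first record the limits on what can be true. The proof is the standard Sylow argument, as in \cite{RS}.

\begin{lemma}\label{upper}
Let $D$ be any division $p$-algebra of degree $p^n>1$, with center $C$.

(i) There is an extension $E_1/C$ with $\nu[E_1:C]=n-1$ such that the division algebra underlying $D\otimes E_1$ is cyclic.

(ii) There are a prime to $p$ extension $E/C$ and $p^{n-1}$ elements $a_i\in E$ such that $D$ is not a division algebra over the field generated by $E$ and the $a_i^{1/p}$.
\end{lemma}
\begin{proof}
Take a separable maximal subfield $M$ of $D$. Let $E$ be the fixed field of a Sylow $p$-subgroup of the Galois group of its normal closure. Then $[ME:E]=p^n$, and there is an intermediate field $E_1$ with $ME/E_1$ cyclic of degree $p$. So $D_{E_1}=(\chi,c)$ with $\chi$ of order $p$, which proves (i). As $E_1/E$ is separable, it has a basis of the form $\theta_i^p$, $1\leq i\leq p^{n-1}$. Write $c=\sum a_i\theta_i^p$ with $a_i\in E$, and let $L$ be generated over $E$ by the $a_i^{1/p}$. Then $c$ is a $p$-th power in $E_1L$. Thus $E_1L$ splits $D$, and $\ind(D_L)\leq p^{n-1}$.
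\end{proof}

In the next two theorems $G$ is any abelian group of order $p^n$ and $\Delta$ is any $G$-crossed product.

\begin{theorem}\label{main1}
The minimum of $\nu[E:F'']$, over all finite extensions $E/F''$ such that the division algebra underlying $\A_\Delta\otimes E$ is cyclic, equals $\delta(\Delta)$.
\end{theorem}
\begin{proof}
Suppose that division algebra is cyclic. It is split by a purely inseparable extension $L/E$ with $[L:E]\leq\ind(\A_\Delta\otimes E)$. We bound the two factors in Lemma \ref{index}(ii) for $M=E$. By Lemma \ref{split}, $K^{H_L}\subseteq\oE$. So the first factor is at most $|H_L:H_E|\leq|\Gamma_L:\Gamma_E|$. The second factor is the index of a class split by $K\oE$, so it is at most $|H_E|$. Hence
\[[\oL:\oE]\,|\Gamma_L:\Gamma_E|=[L:E]\leq|\Gamma_L:\Gamma_E|\,|H_E|.\]
Thus the $p$-power $[\oL:\oE]$ divides $|H_E|$, which divides $|\Gamma_E:\Gamma_{F''}|$. So $[\oL:F]$ divides $[E:F'']$, and Lemma \ref{split} gives $\nu[E:F'']\geq\delta(\Delta)$.

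Conversely, suppose $\Delta_\ell=\sum(\chi_i,c_i)$, and put $E=\ell\otimes_FF''$. Then $\A_\Delta\otimes E$ has class $\sum(\chi_i,c_ix_i)$, and its index is $[K\ell:\ell]$ by Lemma \ref{index}. Express the restrictions of the $\chi_i$ to $\ell$ in a basis of the character group of $K\ell/\ell$. This represents the class by a tensor product of cyclic algebras of total degree $[K\ell:\ell]$. That product is the underlying division algebra, and it is cyclic.
\end{proof}

\begin{theorem}\label{main2}
Let $E/F'$ be a finite extension. If $\cA_\Delta\otimes E$ is similar to a cyclic algebra of degree dividing $sp^n$, then
\[\nu(s)+2\,\nu[E:F']\geq\delta(\Delta).\]
\end{theorem}
\begin{proof}
Put $k=\nu[E:F']$. The dimension of $E\otimes_{F'}F''$ over $F''$ is a sum of multiples of the degrees of its residue fields. So one of these fields, $E''$, has $\nu[E'':F'']\leq k$. Now $\A_\Delta$ is split by a purely inseparable extension $L/E''$ with $\nu[L:F'']\leq k+n+\nu(s)$. By Lemma \ref{split}, $[K^{H_L}:F]$ divides $[E'':F'']$, so $|H_L|\geq p^{n-k}$. Lemmas \ref{index}(i) and \ref{split} then give
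\[\nu[L:F'']=\nu|\Gamma_L:\Gamma_{F''}|+\nu[\oL:F]\geq n-k+\delta(\Delta).\]
Comparing the two bounds proves the theorem.
\end{proof}

\begin{corollary}\label{maincor}
Let $n\geq2$ and $1\leq e\leq n$. Put $d=n-1$ if $e\geq2$, and $d=n-1-\lfloor\log_pn\rfloor$ if $e=1$. There is a crossed product $\Delta$ with group $(\Z/p)^n$ such that $\cA_\Delta$ and $\A_\Delta$ have degree $p^n$ and exponent $p^e$, and the following hold.
\begin{itemize}
\item[(i)] The division algebra underlying $\A_\Delta\otimes E$ is noncyclic for every finite extension $E/F''$ of degree not divisible by $p^d$.
\item[(ii)] The algebra $M_s(\cA_\Delta\otimes E)$ is noncyclic for every finite extension $E/F'$ and every $s$ such that $s[E:F']^2$ is not divisible by $p^d$.
\end{itemize}
If $e\geq2$ or $p>n$, then $d=n-1$, and no division $p$-algebra of degree $p^n$ satisfies (i) with a larger $d$.
\end{corollary}
\begin{proof}
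By Theorems \ref{main1} and \ref{main2}, statements (i) and (ii) hold whenever $\delta(\Delta)\geq d$. For $e=1$ take $\Delta=\Delta_p(G)$ and use Theorem \ref{expp}.

For $e\geq2$, start with a $G$-crossed product $\Delta_0$ of exponent $p^n$, such as $\Delta(G)$. Let $\Delta$ be its extension to the function field of a Severi--Brauer variety of $p^e\Delta_0$. This extension is regular, so $\Delta$ is again a $G$-crossed product. By the index reduction formula of \cite{SV},
\[\ind(a\Delta)=\min_{i\in\Z}\ \ind((a+ip^e)\Delta_0).\]
So $\Delta$ has exponent $p^e$. Every class $(p+ip^e)\Delta_0$ has exponent $p^{n-1}$, so $\ind(p\Delta)\geq p^{n-1}$. By Lemma \ref{delta}, $\delta(\Delta)=n-1$.

In both cases \eqref{class} shows that $\cA_\Delta$ and $\A_\Delta$ have exponent $p^e$. The last assertion is Lemma \ref{upper}(i).
\end{proof}

\begin{remark}\label{local}
The inequality of Theorem \ref{main2} is sharp. Let $F=\Fp((y))$, let $K/F$ be elementary abelian of degree $p^n$, and let $\Delta$ have invariant $1/p^n$. Then $\delta(\Delta)=n-1$ by Lemma \ref{delta}. For $2k\leq n-1$ let $\ell$ be the fixed field of $\sigma_1,\ldots,\sigma_{n-k}$, and put $E=\ell F'$, of degree $p^k$. By Witt's theorem, the extension of $\ell$ defined by $\chi_1$ lies in a cyclic extension of degree $p^{n-k}$, and this extension splits $\Delta+(\chi_1,x_1)$. Over $E$ only $n-k-1$ other terms of \eqref{class} survive, each of degree $p$. So $\cA_\Delta\otimes E$ is similar to a cyclic algebra of degree $sp^n$ with $s=p^{n-1-2k}$.
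\end{remark}

\begin{remark}
The case $E=F''$ of Theorem \ref{main1} is closely related to Mounirh's characterization of nicely semiramified algebras in \cite{Mo1}. For $e\geq2$, Corollary \ref{maincor} gives $p$-algebras of degree $p^n$ all of whose cyclic splitting fields have degree divisible by $p^{2n-1}$, even after a prime to $p$ extension. Upper bounds for such degrees are discussed in \cite{ABGV}, section 2. In characteristic different from $p$, valuations were used to bound the degrees of Galois splitting fields from below by Tignol and Amitsur \cite{TA}.
\end{remark}

\begin{remark}
We do not know the best value of $d$ when $e=1$ and $p\leq n$, apart from small cases. It is not always $n-1$. A $2$-algebra of exponent $2$ and degree $4$ is a product of two quaternion algebras by a theorem of Albert, and so it is cyclic.
\end{remark}

\subsection{Adjoining $p$-th roots}

A division algebra $D$ with center $E$ has a non-central element with central $p$-th power if and only if $D\otimes E(a^{1/p})$ fails to be a division algebra for some $a\in E$. So \cite{M1}, Corollary 3.10, gives the following statement with one root in place of $n$.

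\begin{theorem}\label{main3}
Let $G=(\Z/p)^n$ with $n\geq2$ and $p^n\neq4$, and let $\Delta=\Delta(G)$. For every prime to $p$ extension $E/F'$ and all $a_1,\ldots,a_n\in E$, the algebra
\[\cA_\Delta\otimes_{F'}E(a_1^{1/p},\ldots,a_n^{1/p})\]
is a division algebra.
\end{theorem}
\begin{proof}
Suppose not. As in the proof of Theorem \ref{main2}, $E$ embeds over $F'$ in a prime to $p$ extension $E''$ of $F''$. Put $L=E''(a_1^{1/p},\ldots,a_n^{1/p})$ and $[L:E'']=p^m$. Then $m\leq n$, and $\A_\Delta\otimes L$ is not a division algebra. Take $H$, $j$ and $\ell$ from Lemma \ref{reduce}. The residue field of $E''$ has degree prime to $p$ over $F$, so Theorem \ref{roots} applies to its extension $\ell$. If $j=1$ it gives $m\geq p^{n-1}$, and $p^{n-1}\geq n+1$ because $n\geq2$ and $p^n\neq4$. If $j\geq2$ it gives $m\geq j+p^{n-j}\geq n+1$. Both contradict $m\leq n$.
\end{proof}

\begin{remark}
Non-degeneracy of the matrix is not enough for Theorem \ref{main3}. The algebra $\Delta$ of Remark \ref{local} has exponent equal to its degree, so its matrix is non-degenerate \cite{AS}. But for $L=F'(y^{1/p},x_1^{1/p})$ the field $K^{\langle\sigma_1\rangle}L$ splits every term of \eqref{class}. So two roots already lower the index of $\cA_\Delta$.
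\end{remark}

\begin{remark}
For $n\geq2$ and $p^n\neq4$, let $m(p^n)$ be the largest number of roots for which some division $p$-algebra of degree $p^n$ has the property in Theorem \ref{main3}. That theorem and Lemma \ref{upper}(ii) give
\[n\leq m(p^n)\leq p^{n-1}-1.\]
Thus $m(8)=3$ and $m(9)=2$. In all higher degrees the value remains open.
\end{remark}

\end{document}
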